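\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ham}{{\cal H}}
\newcommand{\rot}{{\cal R}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\Mn}{Mn$_{12}$}
\newcommand{\tE}{\widetilde E}
\newcommand{\gab}{\gamma_{\rm abs}}
\newcommand{\gnet}{\gamma_{\rm net}}
\newcommand{\go}{\gamma_{\rm o}}
\newcommand{\gev}{\gamma_{\rm e}}

\begin{document}

\title{Phonon Parity and the Absence of Lattice Distortion Resonances in
High-Symmetry Molecular Magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been proposed that phonons alone can produce the relaxation rate maxima of
molecular magnets, through a Jahn-Teller-like distortion around degenerate levels at
the top of the barrier. We solve the underlying model to all orders in the distortion,
and find the rate and its field dependence in closed form. Phonons do relax the spin at
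degeneracy, but the rate is set by the harmonic mean of the rates of odd-phonon and
even-phonon processes, and the crossing is a minimum. For \Mn\ parameters the model
rate is four orders of magnitude below the earlier value. The absence of a maximum
extends to any spin. For a general weak linear coupling with exponentially decaying
lattice correlations, we prove that the rate has an expansion in the coupling that
converges uniformly through symmetry-protected crossings, so that no order of the
expansion contains a resonance.
\end{abstract}

\maketitle

Crystals of \Mn-acetate (\Mn), a molecule with spin $S=10$, lose their magnetization
unusually fast when a field along the easy axis is close to $0.44j$~T, with $j$ an
integer \cite{fs,tlbd}. At these fields, Zeeman levels on opposite sides of the
anisotropy barrier cross. Peaks occur for both even and odd $j$, although the four-fold
axis of the molecule forbids tunneling at the odd crossings. The usual explanation is
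thermally assisted tunneling, with the symmetry broken by transverse fields
\cite{many,ll} or by defects \cite{dis}. Garg \cite{garg} proposed another, which
requires neither. In it, the lattice distorts around the two degenerate levels at the
top of the barrier, and the energy so gained speeds up the relaxation.

In this Letter we determine what such a distortion does. We first solve the model of
Ref.~\cite{garg} to all orders in the distortion, with the remaining coupling treated
at leading order as it was there. The result, Eq.~(\ref{main}), gives the line shape
as well as the rate at degeneracy. It confirms that this rate is nonzero, but corrects
its size and turns the maximum into a minimum. We then extend the absence of a maximum
to any spin, bound the field dependence of the binding energy at any coupling, and
prove that a general weak coupling gives no resonance at any order.

The starting point is the theory of Villain {\it et al.} \cite{vhsr}. With
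$\hbar=k_B=1$, $\beta=1/T$, and $h=g\mu_BH$, the spin Hamiltonian is
\begin{equation}
\ham_s=-DS_z^2-hS_z, \label{hs}
\end{equation}
and the spin crosses the barrier in a sequence of one-phonon steps. If the top two
levels differ in energy by $\zeta$, acoustic phonons connect them at a rate
proportional to $T\zeta^2$. This step is thus blocked at a crossing.
Ref.~\cite{garg} treats the coupling within the top doublet exactly, which lowers both
of its states by a binding energy $\Omega$. It concludes that the net rate across the
barrier top equals the full rate $\gab$ of absorption into the doublet, and that it
falls off as $\exp(-c\beta\zeta^2/\Omega)$, with $c$ of order unity.

Spin-phonon theory has since been carried to two-phonon \cite{two} and three-phonon
\cite{three} order. Nonperturbative studies have dealt with tunneling in the ground
doublet \cite{mat} and with phonon-induced tunnel splittings \cite{is}. Two doublets
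with a strong coupling that distinguishes the two wells were treated by Neu and Heuer
\cite{nh}. As far as we know, none of this work settles the case of Ref.~\cite{garg},
in which the strong coupling {\it connects} the wells.

Why should the distortion fail to open the blocked step? The two distorted states are
even and odd combinations of the top levels, and each decays equally into both wells.
They are degenerate, however, so absorption from one well prepares a coherent
superposition of them, and this superposition remembers the well. Acoustic phonons
destroy very little of the coherence. The spin therefore nearly always falls back to
the side it came from. A rate equation for the two distorted states misses this effect.

To make the argument quantitative, we take the four levels of Ref.~\cite{garg}. Levels
1 and 2 lie in one well, and 4 and 3 in the other. With $t_{ij}=\ket i\bra j$, let
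$P=t_{22}+t_{33}$, and let $\sigma_x=t_{23}+t_{32}$, $\sigma_y$, and
$\sigma_z=t_{22}-t_{33}$ be the Pauli matrices of the top doublet. Then
\begin{equation}
\ham=EP+\frac{\zeta}{2}\sigma_z+\frac{\zeta'}{2}(t_{11}-t_{44})
 +\left[a(t_{21}+t_{34}+{\rm h.c.})+b\sigma_x\right]X+\ham_p, \label{model}
\end{equation}
where $X=\sum_\alpha c_\alpha x_\alpha$,
$\ham_p=\sum_\alpha\omega_\alpha(p_\alpha^2+x_\alpha^2)/2$, and $\zeta'$ is
proportional to $\zeta$. Our $E$, $a$, and $b$ are the $D$, $a_{12}$, and $a_{23}$ of
Ref.~\cite{garg}. The spectral density and binding energy are
\begin{align}
J(\omega)&=\frac{\pi}{2}\sum_\alpha c_\alpha^2\,\delta(\omega-\omega_\alpha)
   =B\omega^3e^{-\omega/\omega_c}, \label{J}\\
\Omega&=b^2\sum_\alpha\frac{c_\alpha^2}{2\omega_\alpha}
   =\frac{2}{\pi}b^2B\omega_c^3 .
\end{align}
We regard $a$ and $\zeta$ as small and of the same order. On $b$ we impose only
$\tE\equiv E-\Omega>0$.

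We shall repeatedly use one consequence of symmetry. An $\ell$-fold axis, proper or
improper, means that $\ham$ commutes with $\rot\otimes\rot_p$, where
$\rot=\exp(-2\pi iS_z/\ell)$ and $\rot_p$ is a unitary that commutes with $\ham_p$.
Since the thermal phonon state is invariant under $\rot_p$, the evolution of the spin
density matrix $\rho$ commutes with $\rho\to\rot\rho\rot^\dagger$. Let us say that two
levels are in the same class if they have the same eigenvalue of $\rot$. Then
coherences between different classes never couple to the populations. The model
(\ref{model}) has this symmetry with $\ell=2$. Here $\rot_p$ is the parity of the
phonon number, and the classes are $\{1,3\}$ and $\{2,4\}$.

The distortion is removed by the polaron transformation $U=\exp(i\sigma_x\Phi)$, with
$\Phi=b\sum_\alpha c_\alpha p_\alpha/\omega_\alpha$. Using
\begin{equation}
e^{\pm i\Phi}\ham_pe^{\mp i\Phi}=\ham_p\pm bX+\Omega, \label{shift}
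\end{equation}
we obtain, without approximation,
\begin{align}
U^\dagger\ham U={}&\ham_p+\tE P+\frac{\zeta'}{2}(t_{11}-t_{44})
 +\frac{\zeta}{2}(\sigma_z\cos2\Phi-\sigma_y\sin2\Phi)\nonumber\\
 &+a\left\{\left[(t_{21}+t_{34})\cos\Phi-i(t_{31}+t_{24})\sin\Phi\right]X
 +{\rm h.c.}\right\}. \label{pol}
\end{align}
Everything beyond the first two terms is small. Moreover, $U$ commutes with
$\rot\otimes\rot_p$, so the slowly varying coherences $\rho_{23}$ and $\rho_{14}$ still
decouple exactly. The only ones that couple to the populations, $\rho_{13}$ and
$\rho_{24}$, oscillate at frequency $\tE$ and drop out at leading order \cite{dav}.
It is therefore the dressed levels $1,\ldots,4$, and not the eigenstates of
$\sigma_x$, that obey a golden rule master equation.

The matrix elements can be simplified by rewriting Eq.~(\ref{shift}) as
\begin{equation}
\pm b\,e^{\mp i\Phi}X=[\ham_p,e^{\mp i\Phi}]-\Omega e^{\mp i\Phi}.
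\end{equation}
In an upward transition the phonon energy drops by $\tE$, so the right side may be
replaced by $-(\tE+\Omega)e^{\mp i\Phi}=-Ee^{\mp i\Phi}$. Thus, between states that
conserve energy,
\begin{equation}
\cos\Phi\,X\to i(E/b)\sin\Phi,\qquad -i\sin\Phi\,X\to-(E/b)\cos\Phi. \label{shell}
\end{equation}
The transitions $1\to2$ and $4\to3$ change the phonon number by an odd amount, and
$1\to3$ and $4\to2$ change it by an even amount. Call their rates $\go$ and $\gev$.
Gaussian averaging gives $\avg{e^{i\Phi(t)}e^{\mp i\Phi(0)}}=e^{-W\pm\phi(t)}$, where
\begin{equation}
\phi(t)=\frac{b^2}{\pi}\int_0^\infty\!d\omega\,\frac{J(\omega)}{\omega^2}
 \left\{[1+n(\omega)]e^{-i\omega t}+n(\omega)e^{i\omega t}\right\},
\end{equation}
$W=\phi(0)$, and $n$ is the Bose function. Hence \cite{fna}
\begin{align}
\go&=\left(\frac{aE}{b}\right)^2e^{-W}\int_{-\infty}^\infty\!dt\,
  e^{-i\tE t}\sinh\phi(t), \label{go}\\
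\gev&=\left(\frac{aE}{b}\right)^2e^{-W}\int_{-\infty}^\infty\!dt\,
  e^{-i\tE t}\,[\cosh\phi(t)-1]. \label{ge}
\end{align}
The reverse rates are larger by the factor $q=e^{\beta\tE}$. The only term in
Eq.~(\ref{pol}) that connects 2 and 3 is the one in $\sigma_y$. It gives, in either
direction, the rate
\begin{equation}
k=K\zeta^2,\qquad K=\frac14e^{-4W}\int_{-\infty}^\infty\!dt\,\sinh4\phi(t)>0.
\label{k}
\end{equation}
At weak coupling, $K=2b^2BT$.

Let us define
\begin{equation}
\gab=\go+\gev,\qquad \eta=\frac{\go-\gev}{\go+\gev}.
\end{equation}
Both rates are positive, so $\eta^2<1$. The population differences $u=p_1-p_4$ and
$v=p_2-p_3$ obey
\begin{equation}
\dot u=-\gab(u-q\eta v),\qquad \dot v=\eta\gab u-(q\gab+2k)v. \label{uv}
\end{equation}
The quantity that enters the relaxation of the whole spin is the steady current across
the barrier top at given $p_1$ and $p_4$. We write it as $\gnet u/2$ \cite{fnb}.
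Setting $\dot v=0$ gives
\begin{equation}
\gnet=\gab\left[1-\frac{\eta^2}{1+2k/q\gab}\right], \label{net}
\end{equation}
and with Eq.~(\ref{k}) we arrive at our main result,
\begin{equation}
\gnet(\zeta)=\gab\left[1-\frac{\eta^2}{1+\zeta^2/\zeta_0^2}\right],
\qquad \zeta_0^2=\frac{q\gab}{2K}. \label{main}
\end{equation}
This is an {\it inverted} Lorentzian, however strong the distortion. The value $\gab$
found in Ref.~\cite{garg} is attained in the wings, while at degeneracy
\begin{equation}
\gnet(0)=\frac{4\go\gev}{\go+\gev}. \label{harm}
\end{equation}
A passage from 1 to 4 through the doublet needs one odd and one even step, and is
limited by the slower of the two.

For $T,\tE\ll\omega_c$, the integrals (\ref{go}) and (\ref{ge}) can be done. We shift
$t\to t-i\beta/2$, which brings out a factor $e^{-\beta\tE/2}$, and use the known form
\cite{wur}
\begin{equation}
\phi(t-i\beta/2)=\frac{b^2B}{\pi}\int_0^\infty\!d\omega\,
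 \frac{\omega\cos\omega t}{\sinh(\beta\omega/2)}
 =\theta\,{\rm sech}^2\pi Tt,\qquad
 \theta=\pi b^2BT^2=\frac{\pi^2\Omega T^2}{2\omega_c^3}.
\end{equation}
The term of order $\phi^N$ is then proportional to $\theta^NI_N/N!$, where
$I_N=\int dx\,e^{-2iyx}{\rm sech}^{2N}x$ and $y=\tE/2\pi T$. Here
$I_1=2\pi y/\sinh\pi y$, and two integrations by parts give
$I_{N+1}/I_N=(N^2+y^2)/N(N+\frac12)$. The series is hypergeometric:
\begin{align}
\go\pm\gev&=2a^2Be^{-W}E^2\tE\,n(\tE)\,F(\pm\theta), \label{hyp}\\
F(\theta)&={}_2F_2(1+iy,1-iy;\tfrac32,2;\theta)
  =1+\tfrac13(1+y^2)\theta+\cdots . \nonumber
\end{align}
In particular, $\eta=F(-\theta)/F(\theta)$. Putting $F=1$ and expanding to first order
in $\Omega/\tE$, we recover the approximation for $\gab$ given in Ref.~\cite{garg}.
The dip fills in only for $\theta\gtrsim1$, when many thermal phonons take part in each
transition. In the regime considered in Ref.~\cite{garg}, $\theta(1+y^2)\ll1$, and
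\begin{equation}
\frac{\gnet(0)}{\gab}\simeq\frac{4\gev}{\go}
 \simeq\frac{\Omega\,(\tE^2+4\pi^2T^2)}{6\,\omega_c^3}. \label{ratio}
\end{equation}

This limit can be checked without the polaron transformation. In second order
perturbation theory with Eq.~(\ref{model}), the amplitude for $1\to3$ by absorption of
two phonons with $\omega_1+\omega_2=E$ is proportional to
\begin{equation}
ab\left(\frac{1}{\omega_1-E}+\frac{1}{\omega_2-E}\right)
 =-\frac{abE}{\omega_1\omega_2}.
\end{equation}
This is what the $\Phi^2$ term in Eq.~(\ref{shell}) gives. Indeed, to lowest order
$\gev$ is the sum of the two terms $\gamma_{{\rm in},2}$ and $\gamma_{{\rm in},3}$
that are discarded in Ref.~\cite{garg}. They are a negligible part of the absorption,
but they carry all of the relaxation.

Equation (\ref{net}) also shows what a maximum requires. Let us break the symmetry
with a term $\Delta\sigma_x/2$, which commutes with $U$. We take $\Delta$ and $\zeta$
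of order $a^2$, and detune the lower pair ($\gab\ll|\zeta'|\ll\tE$) so that
$\rho_{14}$ stays negligible. The coherence $\rho_{23}$ now couples to $v$. It
precesses at $\tilde\zeta=\zeta e^{-2W}$ and decays at the rate $q\gab$. Eliminating it
in the usual way \cite{ll} gives $2k=\Delta^2q\gab/(\tilde\zeta^2+q^2\gab^2)$, so that
\begin{equation}
\gnet=\gab\left[1-\eta^2+
 \frac{\eta^2\Delta^2}{\tilde\zeta^2+q^2\gab^2+\Delta^2}\right]. \label{peak}
\end{equation}
This is a tunneling peak, and a strong distortion suppresses its contrast. The
splitting may itself come from phonons \cite{is}. For example, since
$U^\dagger XU=X-2\Omega\sigma_x/b$, an extra coupling $dXP$ gives
$\Delta=-4\Omega d/b$. But $XP$ and $X\sigma_x$ cannot both be invariant under a
rotation that puts 2 and 3 in different classes.

We now restore the symmetry and remove the restriction to four levels. Let the spin be
arbitrary, with any Hamiltonian diagonal in $S_z$, and let 2 and 3 be two crossing
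levels of different class. Take the coupling to be
$b\sigma_xX+\lambda\sum_\nu A_\nu X_\nu$, with both parts invariant. The $A_\nu$ are
any spin operators, and the $X_\nu$ any linear combinations of phonon coordinates. This
includes $\Delta m=0$ and $\Delta m=2$ terms, and terms in $i(t_{jk}-t_{kj})$. Suppose
that no two levels of the same class are degenerate after the shift by $\Omega$, and
let $\zeta=O(\lambda)$ with $b$ fixed. The argument following Eq.~(\ref{pol}) again
gives a master equation at order $\lambda^2$, whose rates $\gamma_i^j$ obey detailed
balance with weights $\pi_i$. The detuning enters the off-diagonal perturbation only
through $\zeta\sigma_y\sin2\Phi$. Hence only the $2\leftrightarrow3$ rate depends on
it at this order. That rate is a sum of squares of amplitudes linear in $\zeta$, and so
has the form $k=k_0+K(\zeta-\zeta_1)^2$, with $k_0\ge0$ and $\zeta_1=O(\lambda)$. By
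Rayleigh's principle, the slowest relaxation rate is
\begin{equation}
\Gamma=\min_f\frac{\sum_{i<j}\pi_i\gamma_i^j(f_i-f_j)^2}{\sum_i\pi_if_i^2},
\qquad \sum_i\pi_if_i=0,
\end{equation}
which cannot decrease when $k$ increases. At this order, therefore, $\Gamma$ is a
nondecreasing function of $|\zeta-\zeta_1|$ for every $S$ and $b$.

One may still ask whether the binding energy produces a maximum at larger $\zeta$. Let
$Z(\zeta)$ be the partition function of $P\ham P$ in the doublet subspace, and
$Z_0(\zeta)\propto\cosh(\beta\zeta/2)$ its value for $b=0$. The binding free energy is
$\Omega(\zeta)=T\ln(Z/Z_0)$, and $\Omega(0)=\Omega$. Since $\avg{\sigma_z}=0$ at
$\zeta=0$, the Golden-Thompson inequality, ${\rm Tr}\,e^{A+A'}\le{\rm Tr}\,e^Ae^{A'}$,
gives the upper bound in
\begin{equation}
\cosh(\beta\zeta e^{-2W}/2)\le Z(\zeta)/Z(0)\le\cosh(\beta\zeta/2). \label{Zb}
\end{equation}
The lower bound is the Peierls-Bogoliubov variational inequality, applied to the
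doublet part of Eq.~(\ref{pol}) with $\cos2\Phi$ and $\sin2\Phi$ replaced in the trial
Hamiltonian by their means, $e^{-2W}$ and 0. Using $\tanh x\le x$ for $x\ge0$, we get
\begin{equation}
0\le\Omega-\Omega(\zeta)\le\tfrac18(1-e^{-4W})\,\beta\zeta^2 \label{bind}
\end{equation}
for all $\zeta$, $T$, and $b$. The binding is greatest at degeneracy, but it varies far
more slowly than $\zeta^2/\Omega$. The total free energy $-T\ln Z$ of the intermediate
states, which sets the barrier, is in fact {\it highest} there. For an arbitrary
coupling within the doublet, the undisturbed state at $\zeta=0$ may be used as the trial
state. Provided that $\avg{\sigma_z}=0$ in this state, Eqs.~(\ref{Zb}) and (\ref{bind})
then hold with $W$ set to infinity.

So far one coupling has been singled out. In a real molecule all the couplings are
comparable, and those within the doublet need not commute. We therefore consider
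\begin{equation}
\ham=\ham_a-hS_z+\lambda\sum_\nu A_\nu X_\nu+\ham_p, \label{gen}
\end{equation}
where $\ham_a$ is any anisotropy, and the $A_\nu$ are finitely many Hermitian operators
of norm at most 1. We fix $T>0$ and a field $h_0$, and make three assumptions.
(i)~There is an $\ell$-fold axis, and no two levels of the same class are degenerate at
$h_0$. Levels of different classes may be.
(ii)~The lattice correlations obey
$\sum_{\nu\nu'}|\avg{X_\nu(t)X_{\nu'}(0)}|\le Ce^{-\kappa|t|}$ with $\kappa>0$
\cite{fnc}.
(iii)~The slowest golden rule rate $\lambda^2\Gamma_2(h_0)$, which may be zero, is
nondegenerate once the equilibrium mode is set aside.
Define the exact rate $\Gamma$ by the corresponding pole $z=-\Gamma$ of the Laplace
transform of $\rho(t)$, with the phonons initially in equilibrium. We claim that there
are constants $r,\lambda_0>0$ such that
\begin{equation}
\Gamma(h)=\lambda^2\Gamma_2(h)+\lambda^4G(h,\lambda^2), \label{thm}
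\end{equation}
where $G$ is analytic and bounded for complex $|h-h_0|<r$ and $|\lambda|<\lambda_0$.
The essential point is that $r$ does not shrink with $\lambda$.

The proof starts from the expansion in irreducible diagrams \cite{fnd}. Let
$L=-i[\ham_a-hS_z,\,\cdot\,]$. For complex $h$, the propagator $e^{Lt}$ increases the
trace norm by at most $e^{2S|{\rm Im}\,h|t}$. By Wick's theorem, the Dyson series for
$\rho(t)$ is a sum over pairings of the interaction times. Each end of a phonon line
acts on $\rho$ from the left or the right, so a line of duration $s$ contributes at
most $g(s)=4|\lambda|^2Ce^{-\kappa s}$. The terms with $j$ lines are thus bounded by
$(t\int_0^\infty g)^j/j!$ times the propagator bound, and the series converges. Call a
diagram irreducible if its lines cover the whole interval between its first and last
times. Let $\Sigma(t)$ be the sum of such diagrams on $[0,t]$. Every diagram is a
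unique sequence of irreducible ones separated by free propagation, so
\begin{equation}
\hat\rho(z)=[z-L-\hat\Sigma(z)]^{-1}\rho(0). \label{res}
\end{equation}

In an irreducible diagram the durations of the lines add up to at least $t$. We may
therefore extract a factor $e^{-\kappa t/2}$ and replace $g(s)$ by
$\bar g(s)=g(s)e^{\kappa s/2}$, whose integral is $\epsilon=8|\lambda|^2C/\kappa$. The
lines attached to $0$ and $t$ are either one line, giving $\bar g(t)$, or two lines,
giving at most $\epsilon^2$. Summing over the remaining lines without restriction gives
at most $e^{\epsilon t}$. Hence
\begin{equation}
\|\Sigma(t)\|\le[\bar g(t)+\epsilon^2]
 \exp[(\epsilon+2S|{\rm Im}\,h|-\kappa/2)\,t]. \label{ker}
\end{equation}
If $\epsilon$, $2S|{\rm Im}\,h|$, and $-{\rm Re}\,z$ are each less than $\kappa/8$,
then $\|\hat\Sigma\|\le2\epsilon$. In this domain $\hat\Sigma=\lambda^2{\cal K}$, with
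$\cal K$ bounded and analytic in $z$, $h$, and $\lambda^2$. No level spacing appears in
this bound, so it is unaffected by crossings.

Next we restrict Eq.~(\ref{res}) to the part of $\rho$ that commutes with $\rot$. This
part consists of the populations ($p$) and the coherences within a class ($c$). By (i),
the spin eigenvectors in each class are analytic near $h_0$, and $L$ vanishes on the
populations and is invertible on these coherences. Eliminating the latter, we find that
the poles near $z=0$ are the zeros of $\det(z-\lambda^2M)$, where
\begin{equation}
M(z,h,\lambda^2)={\cal K}_{pp}+\lambda^2{\cal K}_{pc}
 (z-L_{cc}-\lambda^2{\cal K}_{cc})^{-1}{\cal K}_{cp}. \label{M}
\end{equation}
This matrix is bounded and analytic in a fixed neighborhood of $(0,h_0,0)$. At
$z=\lambda=0$ only the one-line diagrams survive, and $\lambda^2M(0,h,0)$ is the golden
rule rate matrix. Conservation of probability makes each column of $M$ sum to zero.
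Putting $z=\lambda^2w$, we may thus write
\begin{equation}
\det[w-M(\lambda^2w,h,\lambda^2)]=w\,Q(w,h,\lambda^2),
\end{equation}
with $Q$ analytic. By (iii), $Q(w,h_0,0)$ has a simple zero at $w=-\Gamma_2(h_0)$. The
implicit function theorem continues it to a zero $w(h,\lambda^2)$ that is analytic near
$(h_0,0)$, with $w(h,0)=-\Gamma_2(h)$. The other zeros stay close to the faster golden
rule eigenvalues. Setting $\Gamma=-\lambda^2w$ proves Eq.~(\ref{thm}).

By Cauchy's estimates, {\it every} field derivative of $\Gamma-\lambda^2\Gamma_2$ is
$O(\lambda^4)$, uniformly for $|h-h_0|<r/2$. If $\Gamma_2(h_0)>0$, as when a
$\Delta m=2$ channel is open, the curvature of $\ln\Gamma$ tends to its golden rule
value as $\lambda\to0$. A factor $\exp(-c\beta\zeta^2/\Omega)$, with
$\Omega\propto\lambda^2$, would make it diverge. The proof applies equally to the model
(\ref{model}) with $a,b\propto\lambda$ and a smooth cutoff. There, Eq.~(\ref{uv}) gives
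$\lambda^2\Gamma_2\simeq4b^2BT\zeta^2/(1+e^{\beta E})$ for small $\zeta$, and $\Gamma$
is even in $\zeta$ by reflection symmetry. For small but fixed $\lambda$, the exact
rate thus has a strict minimum at $\zeta=0$, of size $O(\lambda^4)$. This agrees with
Eq.~(\ref{ratio}), and not with a rate $\gab=O(\lambda^2)$.

Finally, let us see what these results imply for \Mn. We take $\Omega=10$~mK, within
the range estimated in Ref.~\cite{garg}, together with $T=2.5$~K, $E=2D\simeq1.1$~K,
and $\omega_c=20$~K, which corresponds roughly to the Debye temperature of 38~K quoted
in Ref.~\cite{ll}. The ratio (\ref{ratio}) is then about $5\times10^{-5}$. The fits to
the measured peaks in Ref.~\cite{garg} need $c/\Omega\ge100$~K$^{-1}$. With
$W\simeq\Omega/2\omega_c$, Eq.~(\ref{bind}) limits this coefficient to about
$5\times10^{-5}$~K$^{-1}$, and at {\it any} coupling to $\beta/8=0.05$~K$^{-1}$.

As for the general theorem, at $h=jD$ the level differences for Eq.~(\ref{hs}) are
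$D(m'-m)(m+m'+j)$. For integer $S$, odd $j$, and even $m-m'\ne0$, these are at least
$2D$ in magnitude. A two-fold axis thus suffices for (i) at every odd crossing, and
small symmetric corrections to Eq.~(\ref{hs}) do not change this. At even crossings,
levels with $m-m'=4,8,\ldots$ become degenerate within a class, and tunneling is
allowed. We have not estimated $\lambda_0$ for \Mn, and we have left out anharmonicity
and couplings quadratic in the displacements. Subject to these limits, the odd peaks
cannot come from phonons in a symmetric crystal, and are evidence that the symmetry is
broken. This also supports reading missing resonances \cite{hen} as selection rules,
since a weak symmetric coupling to the lattice cannot restore them at any order.

\begin{thebibliography}{99}
\bibitem{fnb} With this normalization, $\gnet$ is the decay rate of $p_1-p_4$ when
$q\gg1$, and a rate equation for the eigenstates of $\sigma_x$ gives $\gnet=\gab$, the
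value stated in Ref.~\cite{garg}. The one-way rate from 1 to 4 is $\gnet/2$.
\bibitem{fnc} This holds for $J=B\omega^3e^{-\omega^2/\omega_c^2}$ with any
$\kappa<2\pi T$, and for damped oscillator line shapes. It fails for sharp band edges,
and for the cutoff in Eq.~(\ref{J}), whose odd extension is not analytic at $\omega=0$.
The results preceding Eq.~(\ref{gen}) do not use this assumption.
\end{thebibliography}

\end{document}
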